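\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\geh}{\mathfrak{g}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\idd}{\mathrm{id}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Weak}{\mathrm{Weak}}
\newcommand{\Strong}{\mathrm{Strong}}
\newcommand{\WT}{\mathcal{W}}
\newcommand{\ST}{\mathcal{S}}
\newcommand{\DU}{\mathcal{DU}}
\newcommand{\UD}{\mathcal{UD}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Insertion algorithms for Kac-Moody algebras}
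\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a weight-preserving insertion algorithm for the Weyl group of an arbitrary Kac-Moody algebra. It sends words to pairs of a weak and a strong tableau, whose generating functions represent the Schubert classes in the equivariant cohomology and homology of $G/P$. For every affine type we give an explicit differential bijection for the dual graded graphs of Lam and Shimozono, answering their question. We also construct a Schensted bijection for affine Demazure crystals, which has their enumerative identity as its leading term.
\end{abstract}
\maketitle

\section{Introduction}

Insertion algorithms connect the enumeration of tableaux with Schubert calculus. Fomin \cite{F1,F2} showed that a pair of dual graded graphs carries such an algorithm once its commutation relation has been realized by a bijection. Lam and Shimozono \cite{LS} obtained dual graded graphs from the strong and weak orders on the Weyl group $W$ of a Kac-Moody algebra $\geh$. Their graphs depend on a dominant weight $\La$ and a central element $K$ with nonnegative coefficients, and they yield the identity
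\begin{equation}\label{E:LS}
 r^n\,n!=\sum_{\ell(w)=n}f^w_{\rm weak}\,f^w_{\rm strong},\qquad r=\inner{K}{\La}.
\end{equation}
They left two questions open. The first asks for a general rule realizing the commutation relation, that is, for a uniform insertion algorithm. The second asks for tableaux whose generating functions represent the cohomology and homology Schubert classes of a Kac-Moody homogeneous space $G/P$.

This article answers the first question and an equivariant form of the second. For indecomposable $\geh$, a nonzero $K$ as above exists only in affine type. Our first construction replaces $K$ by a reduced word for an element $v\in W$, so it applies to finite and indefinite types as well. It is an explicit bijection (Theorem~\ref{T:main}) for the Cauchy identity
\[
 e^{t(\La-v\La)}=\sum_{w\in W}\Weak_w\cdot\Strong_w(t).
\]
Here $\Weak_w$ and $\Strong_w(t)$ are generating functions of tableaux, with the simple roots as variables. They represent dual Schubert bases (Proposition~\ref{P:represent}). On the affine Grassmannian of any simple group, the series $\Strong_w(t)$ multiply as the equivariant homology Schubert classes do (Proposition~\ref{P:ring}). Some change in the second question is unavoidable, since its literal nonequivariant form fails outside types $A$ and $C$ (Remark~\ref{R:nogo}).

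For the graphs of \cite{LS} themselves we give a single rule, valid in all twisted and untwisted affine types and at all levels (Theorem~\ref{T:diff}). It specializes to the standard case of the affine insertion of Lam, Lapointe, Morse and Shimozono \cite{LLMS}. We then replace strong tableaux by elements of Demazure crystals and prove bijectively (Corollary~\ref{C:crystal}) that
\[
 (r+h^\vee)^n=\sum_{w\in W}H_n(w)\,\dim V_w(\La).
\]
Here $V_w(\La)$ is a Demazure module, $h^\vee$ is the dual Coxeter number, and $H_n(w)$ counts marked Hecke words for $w$. The term of top degree in $\La$ is \eqref{E:LS}.

Our constructions draw on earlier work. The polynomial $\Weak_w$ is the localization formula of Andersen, Jantzen and Soergel \cite{AJS} and Billey \cite{Bi}. The Cauchy identity itself follows from the Chevalley formula of Kostant and Kumar \cite{KK}; our contribution is the bijection. Its exchange step is that of Little \cite{Li}, used for affine permutations in \cite{LS2}. The closest insertion algorithms that we know are those of Bergeron and Billey \cite{BB}, Konvalinka \cite{Ko}, and Huang and Pylyavskyy \cite{HP}, all in type $A$. The description of the Pontryagin product by fixed points goes back to Peterson \cite{LS3}, and the series $\Strong_w(t)$ are analogous to the transforms of Duistermaat-Heckman measures in \cite{BKK}. Nonequivariant symmetric function models for the classical affine Grassmannians appear in \cite{La,LSS,Pon}.

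We do not obtain a Littlewood-Richardson rule, which is the larger goal behind these questions. For finite type $A$, counting rules were recently found by Lam \cite{La2} and by Hodges and Yin \cite{HY}. Deriving such a rule from our algorithms would require a theory of Knuth relations for them, and we do not have one.

\section{Insertion for Kac-Moody algebras}

\subsection{The labeled strong order}
Let $\geh$ be a Kac-Moody algebra with finite Dynkin node set $I$, linearly independent simple roots $\al_i$, and Weyl group $W$ \cite{Kac}. Let $Q^+=\bigoplus_i\Z_{\ge0}\al_i$. We regard the $\al_i$ as the variables of the polynomial ring $S=\Q[\al_i\mid i\in I]$. For $u\in W$, let $\Inv(u)$ be the set of positive real roots $\gamma$ with $u\gamma<0$.

Given a word $(k_1,\dots,k_p)$ with product $u=s_{k_1}\cdots s_{k_p}$, attach to position $q$ the root $\gamma_q=s_{k_p}\cdots s_{k_{q+1}}\al_{k_q}$. We use three standard facts \cite[Chapter 5]{H}.
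\begin{enumerate}
\item[(W1)] Deleting position $q$ gives a word with product $us_{\gamma_q}$.
\item[(W2)] If the word is reduced, the $\gamma_q$ are distinct and form $\Inv(u)$.
\item[(W3)] For a positive real root $\gamma$, we have $\ell(us_\gamma)<\ell(u)$ if $\gamma\in\Inv(u)$, and $\ell(us_\gamma)>\ell(u)$ otherwise.
\end{enumerate}

Fix a dominant integral weight $\La$ and put $d(w)=\La-w\La\in Q^+$. As in \cite{LS}, a Bruhat cover $w\lessdot w'=ws_\gamma$ with $\gamma>0$ has multiplicity $m(w,w')=\inner{\gamma^\vee}{\La}$. A \emph{marked cover} is a cover together with an integer $c$ such that $1\le c\le m(w,w')$.

\subsection{Tableaux}
For $\eta=\sum_a\eta_a\al_a\in Q^+$ define the alphabet
\[
 [\eta]=\{(a,b)\mid a\in I,\ 1\le b\le\eta_a\},\qquad \wt(a,b)=\al_a.
\]
The weights of its letters sum to $\eta$. For $\eta,\beta\in Q^+$ and an integer $\mu>0$, division with remainder gives a weight-preserving bijection
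\begin{equation}\label{E:div}
\begin{split}
 \{1,\dots,\mu\}\times[\beta]&\longrightarrow[\eta+\mu\beta]\setminus[\eta],\\
 (c,(a,b))&\longmapsto(a,\ \eta_a+(c-1)\beta_a+b).
\end{split}
\end{equation}

Fix $v\in W$ and a reduced word $(i_1,\dots,i_N)$ for it. Put $v_j=s_{i_1}\cdots s_{i_j}$ and $\beta_j=v_{j-1}\al_{i_j}\in Q^+$. A subset $J\subset\{1,\dots,N\}$ is a \emph{reduced subword} for $w$ if $(i_j)_{j\in J}$, read in increasing order of $j$, is a reduced word for $w$.

A \emph{weak tableau} of shape $w$ is a reduced subword $J$ for $w$, called its support, together with an entry from $[\beta_j]$ at each position $j\in J$. Its weight is the product of the weights of its entries. Let $\WT(w)$ be the set of these tableaux. Reading $J$ from right to left gives a saturated chain from $\idd$ to $w$ in the left weak order.

A \emph{strong step} from $w$ is either a marked cover $w\lessdot w'$, of weight $1$, or a \emph{loop} at $w$ labeled by a letter $x\in[d(w)]$, of weight $\wt(x)$. A \emph{strong tableau} of shape $w/u$ and length $n$ is a path of $n$ strong steps from $u$ to $w$. Its weight is the product of the weights of its steps. Let $\ST_n(w/u)$ be the set of these tableaux. Those without loops are the standard strong tableaux of \cite{LS}.

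\begin{thm}\label{T:main}
For every $u\in W$ and $n\ge0$, the insertion algorithm of Section~\ref{S:bump} is a weight-preserving bijection
\[
 \WT(u)\times[d(v)]^n\longrightarrow\bigsqcup_{w\in W}\WT(w)\times\ST_n(w/u).
\]
For $u=\idd$ it is a bijection from words in the alphabet $[\La-v\La]$ to pairs of a weak and a strong tableau of the same shape.
\end{thm}

\subsection{Gaps}
Fix $w\in W$, and let $J$ be a reduced subword for $w$. For $0\le j\le N$, let $w(J,j)$ be the ordered product of the $s_{i_q}$ with $q\in J$ and $q>j$. For $j\ge1$ put
\[
 \gamma(J,j)=w(J,j)^{-1}\al_{i_j},\qquad
 \mu(J,j)=\inner{\gamma(J,j)^\vee}{\La}=\inner{\al_{i_j}^\vee}{w(J,j)\La}.
\]
By (W2), the roots $\gamma(J,q)$ with $q\in J$ list $\Inv(w)$ without repetition.

A \emph{gap} is a pair $(J,j)$ with $1\le j\le N$ and $j\notin J$. Write $\gamma=\gamma(J,j)$. We call the gap \emph{negative} if $\gamma<0$, \emph{blocked} if $\gamma\in\Inv(w)$, and \emph{free} otherwise. By (W1), the subword $J\cup\{j\}$ has product $ws_\gamma$.

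\begin{lem}\label{L:gaps}\
\begin{enumerate}
\item The map $(J,j)\mapsto J\cup\{j\}$ is a bijection from free gaps to reduced subwords for elements $w'\gtrdot w$. Moreover $m(w,w')=\mu(J,j)$.
\item There is a bijection $(J,j)\mapsto(J',k)$ from blocked gaps to negative gaps such that
\[
 J\cup\{j\}=J'\cup\{k\},\qquad k<j,\qquad \gamma(J',k)=-\gamma(J,j).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a free gap, (W3) gives $\ell(ws_\gamma)>\ell(w)$. Since $J\cup\{j\}$ has $\ell(w)+1$ letters, it is reduced and $ws_\gamma\gtrdot w$. Conversely, let $J^+$ be a reduced subword for $w'=ws_\gamma\gtrdot w$, where $\gamma>0$. Then $\gamma\in\Inv(w')$. By (W1) and (W2), exactly one position of $J^+$ can be deleted to leave a word for $w$, and the resulting gap is free with root $\gamma$. This proves (1).

Let $(J,j)$ be blocked with root $\gamma$. There is a unique $k\in J$ with $\gamma(J,k)=\gamma$. If $k>j$, then $\gamma\in\Inv(w(J,j))$ by (W2), which contradicts $w(J,j)\gamma=\al_{i_j}$. Hence $k<j$. Put $J'=(J\cup\{j\})\setminus\{k\}$. In the subword $J\cup\{j\}$, the letters to the right of $k$ have product $w(J,k)s_\gamma$, so the root attached to $k$ is $s_\gamma\gamma=-\gamma$. By (W1), $J'$ has product $w$. It is reduced because $|J'|=|J|$, and $\gamma(J',k)=-\gamma$.

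Conversely, let $(J',k)$ be a negative gap with root $-\gamma$. Then $w(J',k)\gamma=-\al_{i_k}$, so there is a unique $j\in J'$ with $j>k$ and $\gamma(J',j)=\gamma$. In particular $\gamma\in\Inv(w)$. By (W1), $J=(J'\cup\{k\})\setminus\{j\}$ is a reduced subword for $w$. We have $\gamma(J,j)=\gamma$ and $\gamma(J,k)=s_\gamma(-\gamma)=\gamma$. Thus $(J,j)$ is blocked, and the two constructions are mutually inverse.
\end{proof}

\subsection{The insertion algorithm}\label{S:bump}
To a reduced subword $J$ for $w$ we attach the path
\[
 h_j(J)=d\bigl(v_j\,w(J,j)\bigr)\in Q^+,\qquad 0\le j\le N.
\]
It runs from $h_0(J)=d(w)$ to $h_N(J)=d(v)$, and its increments are
\begin{equation}\label{E:path}
 h_j(J)-h_{j-1}(J)=
 \begin{cases}
 0&\text{if $j\in J$,}\\
 \mu(J,j)\,\beta_j&\text{if $j\notin J$.}
 \end{cases}
\end{equation}
Indeed, if $j\in J$ then $v_jw(J,j)=v_{j-1}w(J,j-1)$. If $j\notin J$ then $w(J,j-1)=w(J,j)$, and the increment is $v_{j-1}(1-s_{i_j})w(J,j)\La$.

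A \emph{state} is a triple $(P,j,x)$, where $P\in\WT(w)$ has support $J$, $0\le j\le N$, and $x\in[h_j(J)]$. To insert a letter $x\in[d(v)]$ into $P$, start at the state $(P,N,x)$ and apply the following rules repeatedly.
\begin{enumerate}
\item If $j=0$, then $x\in[d(w)]$. Stop, and output $P$ and the loop labeled $x$.
\item If $j>0$ and $x\in[h_{j-1}(J)]$, move to $(P,j-1,x)$.
\item Suppose $j>0$ and $x\notin[h_{j-1}(J)]$. By \eqref{E:path}, $(J,j)$ is a gap with $\mu=\mu(J,j)>0$. It is not negative, because $\La$ is dominant. Use \eqref{E:div} to write $x\in[h_j(J)]\setminus[h_{j-1}(J)]$ as $(c,y)$, with $1\le c\le\mu$ and $y\in[\beta_j]$. Place $y$ at position $j$.
\begin{enumerate}
\item If the gap is free, the result is a weak tableau of shape $w'\gtrdot w$. Stop, and output this tableau and the cover with mark $c$.
\item If the gap is blocked, let $(J',k)$ be its partner in Lemma~\ref{L:gaps}(2). Remove the entry $y'$ at position $k$, leaving a tableau $P'\in\WT(w)$ with support $J'$. Since $h_{k-1}(J')=h_k(J')+\mu\beta_k$, the pair $(c,y')$ determines by \eqref{E:div} a letter $x'\in[h_{k-1}(J')]\setminus[h_k(J')]$. Move to $(P',k-1,x')$.
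\end{enumerate}
\end{enumerate}
A word is inserted one letter at a time, and the successive output steps form its strong tableau.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By induction on $n$ it suffices to treat the insertion of one letter into tableaux of a fixed shape $w$. Every rule preserves the total weight. Every move decreases the index $j$, so the algorithm stops after at most $N$ moves.

We claim that each state $(P',k-1,x')$ with $1\le k\le N$ has exactly one predecessor. Let $J'$ be the support of $P'$. If $x'\in[h_k(J')]$, the state arises from $(P',k,x')$ by rule (2), and it cannot arise by rule (3b). If $x'\notin[h_k(J')]$, it cannot arise by rule (2). In that case \eqref{E:path} shows that $(J',k)$ is a gap with $\mu(J',k)<0$, hence a negative gap. Then \eqref{E:div} recovers $(c,y')$ from $x'$, and Lemma~\ref{L:gaps}(2) recovers the blocked gap $(J,j)$. The entry of $P'$ at $j$ is $y$, and $(c,y)$ determines $x$. So the state arises by rule (3b) in exactly one way.

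Similarly, each possible output arises from exactly one state. For a loop this is clear from rule (1). For a marked cover it follows from Lemma~\ref{L:gaps}(1) and \eqref{E:div}.

Tracing predecessors from an output strictly increases the index, so it leads to a unique state with index $N$. These states are the elements of $\WT(w)\times[d(v)]$.
\end{proof}

\begin{ex}
Take type $A_2$, $\La=\La_1$, and the word $(1,2,1)$. Then $(\beta_1,\beta_2,\beta_3)=(\al_1,\al_1+\al_2,\al_2)$, and $[d(v)]$ consists of $x=(1,1)$ and $y=(2,1)$. Inserted into the empty tableau, $x$ lands at position $1$ and $y$ at position $3$. In the word $xy$, the letter $y$ meets a blocked gap at position $3$ and bumps $x$, which becomes a loop. Writing a dot for an empty position, we obtain
\[
\begin{array}{c|cccc}
\text{word}&xx&xy&yx&yy\\\hline
\text{weak tableau}&(x,\cdot,\cdot)&(\cdot,\cdot,y)&(\cdot,x,y)&(\cdot,y,y)\\
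\text{second step}&\text{loop }x&\text{loop }x&s_1\lessdot s_2s_1&s_1\lessdot s_2s_1
\end{array}
\]
\end{ex}

\subsection{Generating functions and Schubert classes}
Define
\[
 \Weak_w=\sum_{P\in\WT(w)}\wt(P),\qquad
 \Strong_w(t)=\sum_{n\ge0}\frac{t^n}{n!}\sum_{Q\in\ST_n(w/\idd)}\wt(Q).
\]
The second series lies in $S[[t]]$ and does not depend on $v$.

\begin{cor}\label{C:Cauchy}
We have $e^{t\,d(v)}=\sum_w\Weak_w\cdot\Strong_w(t)$.
\end{cor}

Let $W^\La$ be the set of minimal representatives for the cosets of the stabilizer of $\La$, and let $G/P$ be the corresponding Kac-Moody homogeneous space. A marked cover that starts in $W^\La$ ends in $W^\La$ \cite[Section 2.6]{LS}.

Let $\xi^w$, for $w\in W^\La$, be the equivariant cohomology Schubert classes of $G/P$. Such a class is determined by its restrictions $\xi^w(v)$ to the torus-fixed points. The formula of \cite{AJS,Bi}, which holds for all Kac-Moody groups \cite[Section 11.1]{Ku}, states that $\xi^w(v)=\sum_J\prod_{j\in J}\beta_j$, summed over reduced subwords $J$ for $w$. Therefore
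\[
 \xi^w(v)=\Weak_w.
\]
Let $H^T_*(G/P)$ be the free $S$-module on the dual classes $\xi_w$. The class of the fixed point $v$ is $p_v=\sum_w\xi^w(v)\,\xi_w$.

\begin{prop}\label{P:represent}
The $S$-linear map $H^T_*(G/P)\to S[[t]]$ given by $\xi_w\mapsto\Strong_w(t)$ is injective, and it sends $p_v$ to $e^{t\,d(v)}$.
\end{prop}

\begin{proof}
The second assertion is Corollary~\ref{C:Cauchy}. The matrix $(\xi^w(v))$ is triangular in Bruhat order, with diagonal entries $\beta_1\cdots\beta_N\ne0$. Hence the $p_v$ with $v\in W^\La$ form a basis over the fraction field of $S$. Their images are exponentials with distinct exponents, so they are linearly independent over that field.
\end{proof}

\section{The affine case}

From now on $\geh$ is of affine type, with null root $\delta$ and canonical central element $K=\sum_ik_i\al_i^\vee$. Put $h^\vee=\sum_ik_i$, and assume $r=\inner{K}{\La}>0$.

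\subsection{The affine Grassmannian}
In this subsection $\geh$ is untwisted and $\La=\La_0$, so that $G/P$ is the affine Grassmannian $\Gr$. Let $T_0$ be the maximal torus of the underlying simple group and put $S_0=S/(\delta)$. Then $H_*^{T_0}(\Gr)=S_0\otimes_SH^T_*(\Gr)$. The fixed points are the cosets of the translations $t_\lambda$, with $\lambda$ in the finite coroot lattice. The Pontryagin product is $S_0$-bilinear and satisfies $p_{t_\lambda}p_{t_\mu}=p_{t_{\lambda+\mu}}$; see \cite{La,LS3}.

\begin{prop}\label{P:ring}
The map $\xi_w\mapsto\Strong_w(t)|_{\delta=0}$ is an injective homomorphism of $S_0$-algebras $H^{T_0}_*(\Gr)\to S_0[[t]]$.
\end{prop}

\begin{proof}
Real roots are nonzero modulo $\delta$, so the $p_{t_\lambda}$ form a basis over the fraction field of $S_0$. By \cite[Section 6.5]{Kac}, we have $t_\lambda\La_0\equiv\La_0+\nu(\lambda)$ modulo $\delta$, where $\nu$ is the injective linear map given by the invariant form. Thus $p_{t_\lambda}$ is sent to $e^{-t\nu(\lambda)}$. These series are linearly independent, and they multiply as the $p_{t_\lambda}$ do.
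\end{proof}

\begin{remark}\label{R:nogo}
In type $A$, strong tableaux give a ring homomorphism $H_*(\Gr;\Z)\to\Z[[x_1,x_2,\dots]]$ sending $\xi_{s_0}$ to $\sum_ix_i$ \cite{La,LLMS}. No such homomorphism exists in types $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $E$, $F$ or $G$. In these types the node $0$ has a unique neighbor $j$, and $k_j=2$. The formula $\xi_{s_0}\xi_w=\sum k_i\,\xi_{s_iw}$ of \cite[Section 2.7]{LS}, summed over weak covers in $W^{\La_0}$, then gives $\xi_{s_0}^2=2\,\xi_{s_js_0}$. But $(\sum_ix_i)^2$ is not divisible by $2$.
\end{remark}

\subsection{A uniform differential bijection}\label{S:diff}
We return to an arbitrary affine $\geh$. In \cite{LS} a weak cover between $w$ and $s_iw$ has $k_i$ marks. Regarded as a strong cover, it has $|\inner{\al_i^\vee}{w\La}|$ marks. Let $\DU_w$ be the set of triples consisting of an upper weak cover of $w$, a weak mark and a strong mark. Define $\UD_w$ in the same way using lower weak covers.

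By \cite{F2} and \cite[Section 2.4]{LS}, a Schensted bijection for \eqref{E:LS} is determined by a family of bijections
\[
 \Phi_w:\{1,\dots,r\}\sqcup\UD_w\longrightarrow\DU_w.
\]
The off-diagonal local rules are given there, and a general rule for $\Phi_w$ is what was missing. As in Section~\ref{S:bump}, we obtain one by moving leftward along a path at a fixed level.

Choose a sequence $(a_j)_{j\in\Z}$ in $I$ of period $h^\vee$, in which each $i$ occurs $k_i$ times per period. We take the weak marks for $s_i$ to be the residues $j$ modulo $h^\vee$ with $a_j=i$. Given $w$, define integers $z_j$ by
\[
 z_0=0,\qquad z_j-z_{j-1}=\inner{\al_{a_j}^\vee}{w\La}.
\]
Since $K$ is $W$-invariant, $z_{j+h^\vee}=z_j+r$. Call a pair of integers $(j,b)$ a \emph{rise} if $z_{j-1}<b\le z_j$, and a \emph{fall} if $z_j<b\le z_{j-1}$. Its \emph{level} is $b$. Its \emph{label} is the triple
\[
 \bigl(s_{a_j}w,\ \ j\bmod h^\vee,\ \ b-\min(z_{j-1},z_j)\bigr).
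\]

\begin{thm}\label{T:diff}
Labels identify the rises of levels $1,\dots,r$ with $\DU_w$, and the falls of these levels with $\UD_w$. Send each fall to the nearest rise of the same level on its left, and send $b\in\{1,\dots,r\}$ to the rightmost rise of level $b$. This defines a bijection $\Phi_w:\{1,\dots,r\}\sqcup\UD_w\to\DU_w$.
\end{thm}

\begin{proof}
Since $\La$ is dominant, $\inner{\al_i^\vee}{w\La}$ is nonnegative if $s_iw>w$ and nonpositive if $s_iw<w$. Hence the labels of all rises make up $\DU_w$, and the labels of all falls make up $\UD_w$. Two rises, or two falls, have the same label exactly when they differ by a multiple of $(h^\vee,r)$. So each label occurs exactly once at a level between $1$ and $r$.

Fix a level $b$. Since $r>0$, we have $z_j<b$ for $j\ll0$ and $z_j\ge b$ for $j\gg0$. The rises and falls of level $b$ are the places where the truth of $z_j\ge b$ changes. They are therefore finite in number and alternate, beginning and ending with a rise. Thus the rule matches the falls with all rises but the last.
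\end{proof}

\subsection{Affine type $A$}
Let $\geh$ be of type $A_{n-1}^{(1)}$, let $\La=\La_0$, and take $a_j=j\bmod n$. We identify $W^{\La_0}$ with the set of $n$-cores, and strong marks with corner cells, as in \cite[Section 3]{LS}.

\begin{prop}
On $W^{\La_0}$, the rule of Theorem~\ref{T:diff} induces the standard affine insertion of \cite{LLMS}.
\end{prop}

\begin{proof}
Trace the boundary of the French diagram of the core of $w$ from northwest to southeast. Write $p_j=0$ for a south step and $p_j=1$ for an east step. Index the steps so that diagonal $j$ has an addable cell when $(p_{j-1},p_j)=(0,1)$, and a removable cell when $(p_{j-1},p_j)=(1,0)$.

For an $n$-core, each sequence $(p_{j+kn})_{k\in\Z}$ consists of zeros followed by ones. So there are unique integers $z'_j$ such that $z'_{j+n}=z'_j+1$, and $p_j=1$ exactly when $z'_j\ge1$. The difference $z'_j-z'_{j-1}$ is the number of addable cells of residue $j$ minus the number of removable ones, which is $\inner{\al_{a_j}^\vee}{w\La_0}$ \cite{MM}. Hence $z'-z$ is constant. As $r=1$, adding a constant to $z$ does not change $\Phi_w$.

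The rises and falls of $z'$ at level $1$ are the addable and removable cells. The rule therefore sends a removable cell to the nearest addable cell in a higher row, and sends $1$ to the addable cell in the first row. This is the differential bijection of affine insertion \cite[Section 3.4]{LS}.
\end{proof}

\section{Demazure crystals}

\subsection{Strings and arrows}
Let $B(\La)$ be the crystal of the integrable module of highest weight $\La$, with lowering operators $f_i$ and string functions $\varepsilon_i,\varphi_i$. Write $s_i*w$ for the longer of $w$ and $s_iw$. Kashiwara \cite{Kas} defined finite subsets $B_w\subset B(\La)$ with $|B_w|=\dim V_w(\La)$ and the following properties.
\begin{enumerate}
\item[(D1)] An $i$-string meets $B_w$ in the empty set, in its top element alone, or in the whole string.
\item[(D2)] $B_\idd$ consists of the highest weight element, and $B_{s_i*w}$ is the union of the $i$-strings that meet $B_w$.
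\end{enumerate}

Keep the sequence $(a_j)$ of Section~\ref{S:diff}. For $1\le j\le h^\vee$ and $1\le c\le\varphi_{a_j}(b)$, draw an \emph{arrow} of type $(j,c)$ from $b$ to $f_{a_j}^cb$. Let $\Out(b)$ and $\In(b)$ be the sets of arrows leaving and entering $b$, each ordered lexicographically by type. Then
\[
 |\Out(b)|-|\In(b)|=\sum_ik_i\bigl(\varphi_i(b)-\varepsilon_i(b)\bigr)=\inner{K}{\wt(b)}=r.
\]
Place $1,\dots,r$ after $\In(b)$, and let
\[
 \Theta_b:\In(b)\sqcup\{1,\dots,r\}\longrightarrow\Out(b)
\]
be the order-preserving bijection.

\subsection{Insertion into a Demazure crystal}
To insert $x\in\{1,\dots,r+h^\vee\}$ into $b\in B_w$, proceed as follows. If $x=r+j$ with $j\ge1$, output $(j,b)$. Otherwise follow the arrow $\Theta_b(x)$. Whenever an arrow $e$ arrives at an element $b'\in B_w$, continue along $\Theta_{b'}(e)$. When an arrow of type $(j,c)$ arrives at an element $b'\notin B_w$, output $(j,b')$.

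\begin{thm}\label{T:crystal}
For every $w\in W$, this insertion is a bijection
\[
 B_w\times\{1,\dots,r+h^\vee\}\longrightarrow\bigsqcup_{j=1}^{h^\vee}\{j\}\times B_{s_{a_j}*w}.
\]
\end{thm}

\begin{proof}
The letters $x>r$ account exactly for the pairs $(j,b')$ with $b'\in B_w$.

Call an arrow an \emph{exit} if it starts in $B_w$ and ends outside $B_w$. Arrows lower the weight and $B_w$ is finite, so every path begun with $x\le r$ reaches an exit. Conversely, an exit can be traced backward using the maps $\Theta_b^{-1}$. By (D1), an arrow that ends in $B_w$ also starts there, so the backward path stays in $B_w$. Its weights increase, so it ends at a unique pair $(b,x)$ with $x\le r$. Thus the exits are in bijection with $B_w\times\{1,\dots,r\}$.

By (D1), an exit of type $(j,c)$ starts at the top of an $a_j$-string that meets $B_w$ only in that element. The exit is therefore determined by $j$ and its endpoint $b'$. By (D1) and (D2), the endpoints that occur for a given $j$ are exactly the elements of $B_{s_{a_j}*w}\setminus B_w$.
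\end{proof}

A \emph{marked Hecke word} for $w$ is a sequence $(j_1,\dots,j_n)$ in $\{1,\dots,h^\vee\}$ such that $s_{a_{j_n}}*(\cdots*(s_{a_{j_1}}*\idd))=w$. Let $H_n(w)$ be the number of these. Iterating Theorem~\ref{T:crystal} from $B_\idd$ gives the following.

\begin{cor}\label{C:crystal}
Words of length $n$ in $r+h^\vee$ letters are in bijection with pairs consisting of a marked Hecke word of length $n$ for some $w$ and an element of $B_w$. In particular
\[
 (r+h^\vee)^n=\sum_{w\in W}H_n(w)\,\dim V_w(\La).
\]
\end{cor}

\begin{remark}
By the Borel-Weil theorem for Schubert varieties and the Chevalley formula \cite{Ku},
\[
 \dim V_w(M\La)=f^w_{\rm strong}\,\frac{M^{\ell(w)}}{\ell(w)!}+O(M^{\ell(w)-1})\qquad(M\to\infty).
\]
Also $H_n(w)=f^w_{\rm weak}$ when $\ell(w)=n$, and $H_n(w)=0$ when $\ell(w)>n$. Replacing $\La$ by $M\La$ in Corollary~\ref{C:crystal} and comparing the terms of order $M^n$ therefore recovers \eqref{E:LS}.
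\end{remark}

\begin{thebibliography}{LLMS}

\bibitem[AJS]{AJS} H. H. Andersen, J. C. Jantzen and W. Soergel, \emph{Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque 220 (1994).

\bibitem[BKK]{BKK} P. Baumann, J. Kamnitzer and A. Knutson, \emph{The Mirkovi\'c-Vilonen basis and Duistermaat-Heckman measures}, Acta Math. 227 (2021).

\bibitem[BB]{BB} N. Bergeron and S. Billey, \emph{RC-graphs and Schubert polynomials}, Experiment. Math. 2 (1993).

\bibitem[Bi]{Bi} S. Billey, \emph{Kostant polynomials and the cohomology ring for $G/B$}, Duke Math. J. 96 (1999).

\bibitem[F1]{F1} S. Fomin, \emph{Duality of graded graphs}, J. Algebraic Combin. 3 (1994).

\bibitem[F2]{F2} S. Fomin, \emph{Schensted algorithms for dual graded graphs}, J. Algebraic Combin. 4 (1995).

\bibitem[HY]{HY} R. Hodges and H. Yin, \emph{The weight of three flags}, arXiv:2612.45309.

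\bibitem[HP]{HP} D. Huang and P. Pylyavskyy, \emph{Bumpless pipe dream RSK, growth diagrams, and Schubert structure constants}, preprint (2022).

\bibitem[H]{H} J. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Kas]{Kas} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993).

\bibitem[Ko]{Ko} M. Konvalinka, \emph{A bijective proof of the hook-length formula for skew shapes}, European J. Combin. 88 (2020).

\bibitem[KK]{KK} B. Kostant and S. Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac-Moody group $G$}, Adv. Math. 62 (1986).

\bibitem[Ku]{Ku} S. Kumar, \emph{Kac-Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

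\bibitem[La1]{La} T. Lam, \emph{Schubert polynomials for the affine Grassmannian}, J. Amer. Math. Soc. 21 (2008).

\bibitem[La2]{La2} T. Lam, \emph{A combinatorial rule for Schubert multiplication}, arXiv:2612.22673.

\bibitem[LLMS]{LLMS} T. Lam, L. Lapointe, J. Morse and M. Shimozono, \emph{Affine insertion and Pieri rules for the affine Grassmannian}, Mem. Amer. Math. Soc. 208 (2010).

\bibitem[LSS]{LSS} T. Lam, A. Schilling and M. Shimozono, \emph{Schubert polynomials for the affine Grassmannian of the symplectic group}, Math. Z. 264 (2010).

\bibitem[LS1]{LS} T. Lam and M. Shimozono, \emph{Dual graded graphs for Kac-Moody algebras}, Algebra Number Theory 1 (2007), arXiv:math/0702090.

\bibitem[LS2]{LS2} T. Lam and M. Shimozono, \emph{A Little bijection for affine Stanley symmetric functions}, S\'em. Lothar. Combin. 54A (2006).

\bibitem[LS3]{LS3} T. Lam and M. Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010).

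\bibitem[Li]{Li} D. Little, \emph{Combinatorial aspects of the Lascoux-Sch\"utzenberger tree}, Adv. Math. 174 (2003).

\bibitem[MM]{MM} K. Misra and T. Miwa, \emph{Crystal base for the basic representation of $U_q(\widehat{\mathfrak{sl}}(n))$}, Comm. Math. Phys. 134 (1990).

\bibitem[Pon]{Pon} S. Pon, \emph{Affine Stanley symmetric functions for classical types}, J. Algebraic Combin. 36 (2012).

\end{thebibliography}
\end{document}
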